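\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Separation cutoff for the Gibbs sampler on the $n$-simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith proved that the Gibbs sampler on the $n$-simplex mixes in order $n\log n$ steps in total variation. We find its worst-case distance to equilibrium in the stronger sense of separation, up to a factor $1+o(1)$, simultaneously at all times. There is a cutoff at $3n\log n$, with a window of order $n$ and a limit profile in closed form. The result extends to every symmetric Dirichlet distribution and to Kac's walk on the sphere, whose separation cutoff is at $4n\log n$. The proof first finds the limit law of the distance between two coupled copies of the chain, and then converts this distance into a pointwise bound on the transition density.
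\end{abstract}

\maketitle

\section{Introduction}

How long must a Gibbs sampler run before its output can stand in for an exact sample? The usual answer is given in total variation, which controls each probability up to an additive error and so says little about rare events. Separation distance \cite{AD} asks for more: every event, however unlikely at equilibrium, must receive nearly its full equilibrium probability. We compute this distance for the sampler on the simplex that repeatedly redistributes the mass of two random coordinates.

Aldous and Fill \cite{AF} bounded the total variation mixing time of this chain by $O(n^2\log n)$. Smith \cite{Smith} proved Aldous's conjecture that the order is $n\log n$, placing the mixing time between $(1-o(1))n\log n$ and $(30+o(1))n\log n$. His two-stage coupling was carried over to Kac's walk by Pillai and Smith \cite{PS}, and to general graphs by Chen et al.\ \cite{Chen}. Sharp constants came later. Caputo, Quattropani and Sau \cite{CQS} proved cutoff in a Wasserstein distance for mean-field exchange models. Jain and Mizgerd \cite{JM} proved total variation cutoff for Kac's walk started from a coordinate vector, by studying its squared coordinates on the simplex.

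Less is known about separation. Caputo, Labb\'e and Lacoin \cite{CLL} used monotonicity to prove separation cutoff for the sampler that updates only adjacent coordinates. There the separation time is twice the total variation time. For the chain studied here, reversibility and Smith's theorem give the order $n\log n$, and we know of no sharper result.

Let $\Delta_n=\{x\in[0,1]^n:\sum_i x_i=1\}$ and fix $\alpha>0$. One step of the sampler draws a uniform ordered pair $(i,j)$ of distinct indices and an independent $U\sim\mathrm{Beta}(\alpha,\alpha)$, and makes the replacement
\begin{equation}\label{move}
(x_i,x_j)\longmapsto\bigl(U(x_i+x_j),\,(1-U)(x_i+x_j)\bigr).
\end{equation}
The kernel $K_n$ is reversible for the $\mathrm{Dirichlet}(\alpha,\dots,\alpha)$ distribution $\pi_n$. Smith's chain is the case $\alpha=1$, in which $\pi_n$ is uniform. The separation distances are
\[
s_n(x,t)=\sup_{A:\,\pi_n(A)>0}\Bigl(1-\frac{K_n^t(x,A)}{\pi_n(A)}\Bigr),
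\qquad s_n(t)=\sup_{x\in\Delta_n}s_n(x,t).
\]
They are nonincreasing in $t$ and dominate the corresponding total variation distances. For $n\ge3$ the measure $K_n^t(x,\cdot)$ always has a singular part, so its relative entropy and its $L^2$ and $L^\infty$ distances to $\pi_n$ never become finite. Put
\[
\rho_n=1-\frac{2(\alpha n+1)}{(2\alpha+1)n(n-1)},\qquad
\xi_{n,t}=\frac{\alpha}{\sqrt{\alpha+1}}\,n\rho_n^{t/2},\qquad
\psi(\xi)=1-(1+\xi)e^{-\xi}.
\]
The number $1-\rho_n$ is the spectral gap \cite{CCL,Caputo}, although we do not use this fact.

\begin{theorem}[Separation at all times]\label{main}
For every $\alpha>0$,
\[
\lim_{n\to\infty}\ \sup_{t\ge0}\ \Bigl|\frac{s_n(t)}{\psi(\xi_{n,t})}-1\Bigr|=0,
\]
and the same holds with $s_n(t)$ replaced by the separation $s_n(e_1,t)$ from a vertex. In particular, if $c\in\R$ and $t=(2+1/\alpha)\,n(\log n+c)+o(n)$, then
\[
s_n(t)\longrightarrow\psi\Bigl(\frac{\alpha e^{-c}}{\sqrt{\alpha+1}}\Bigr).
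\]
\end{theorem}

For $\alpha=1$, $C>3$ and $t=\lceil Cn\log n\rceil$, the theorem says that
\[
K_n^t(x,A)\ge\Bigl(1-\bigl(\tfrac14+o(1)\bigr)n^{2-2C/3}\Bigr)\pi_n(A)
\qquad\text{for all $x$ and $A$},
\]
and that $\frac14$ cannot be lowered. By comparison, \cite[Theorem 1.1]{Smith} gives an additive error of at least $n^{3-C}$ after $10Cn\log n$ steps. Unlike that theorem, ours is asymptotic in $n$. We do not claim that the resulting total variation bound is sharp.

Section~\ref{s2} collects the tools. Sections~\ref{s3} and~\ref{s4} prove the upper bound on $s_n(t)$, and Section~\ref{s5} proves the lower bound. Section~\ref{s6} treats Kac's walk.

\section{Notation, basic lemmas and strategy}\label{s2}

We usually drop the subscripts from $K_n$, $\pi_n$, $\rho_n$ and $\xi_{n,t}$. Products, quotients and powers of vectors are taken coordinatewise. We write $\one$ for the all-ones vector, $\|\cdot\|$ for the Euclidean norm and $\Delta_n^\circ$ for the open simplex. Throughout,
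\[
p=\tfrac52,\qquad q=\tfrac54,\qquad
\lambda=2E[U(1-U)]=\frac{\alpha}{2\alpha+1}<\frac12,\qquad \sigma=n\rho^{t/2}.
\]
In this notation $\rho=1-\frac{2\lambda}{n}-\frac{2(1-\lambda)}{n(n-1)}$.

Fix $B\ge1$ and call a time $t$ \emph{late} if $\sigma\le B$. For large $n$, late times satisfy $t\ge n\log n$ and $\psi(\xi)\ge c\sigma^2$. Positive constants $c,C$ depend only on $\alpha$ and $B$ and may change from line to line. Error terms are uniform over late times and points of the simplex, and $n$ is large unless we say otherwise.

Let $m_n(t)=1-s_n(t)$, the largest $m$ such that $K^t(x,\cdot)\ge m\pi$ for all $x$. Let $k_t(x,y)$ be the density, with respect to $\pi\otimes\pi$, of the absolutely continuous part of $\pi(dx)K^t(x,dy)$. By reversibility $k_t$ is symmetric.

\begin{lemma}[Separation and densities]\label{dens}
We have $m_n(t)=\operatorname*{ess\,inf}k_t$.
\end{lemma}

\begin{proof}
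Clearly $k_t\ge m_n(t)$ a.e. Conversely, suppose that $k_t\ge m$ a.e. For continuous $f\ge0$ we then have $K^tf\ge m\pi(f)$ a.e. Since $K^tf$ is continuous, this holds everywhere.
\end{proof}

We use Smith's proportional coupling. Let $M_s$ be the linear map \eqref{move} applied at step $s$, with pair $(i_s,j_s)$ and fraction $U_s$. With $Y_0\sim\pi$ independent of these maps, set
\[
X_t^x=M_t\cdots M_1x,\qquad Y_t=M_t\cdots M_1Y_0,\qquad D_t^x=X_t^x-Y_t.
\]
Let $V_s=Y_{s-1}[i_s]/(Y_{s-1}[i_s]+Y_{s-1}[j_s])$, where square brackets denote coordinates. Let $H_s$ be the matrix that replaces both $h_{i_s}$ and $h_{j_s}$ by $V_sh_{i_s}+(1-V_s)h_{j_s}$, and put $N_t=H_t\cdots H_1$. This matrix is nonnegative and almost surely has positive diagonal. Let $\theta^j$ be its $j$th column, rescaled so that the entries have average $1$. Define
\[
\eta^j=\theta^j-\one,\qquad \theta^z=\sum_jz_j\theta^j,\qquad \eta^z=\theta^z-\one\qquad(z\in\Delta_n).
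\]
Each of the vectors $\eta^j$ and $\eta^z$ has sum zero.

The $\theta^j$ are the hidden temperatures of De Masi, Ferrari and Gabrielli \cite{DFG}. The next lemma is their representation, which is also used in \cite{JM} for a chain started at a vertex.

\begin{lemma}[Hidden temperatures]\label{hidden}
Given the pairs, $V_1,\dots,V_t,Y_t$ are independent, with $V_s\sim\mathrm{Beta}(\alpha,\alpha)$ and $Y_t\sim\pi$. In particular $N_t$ is independent of $Y_t$. Moreover $X_t^x=F(Y_t)$, where
\[
F(a)=\sum_jx_j\frac{a\,\theta^j}{\ip a{\theta^j}} .
\]
\end{lemma}

\begin{proof}
Under $\pi$, the ratio $y_i/(y_i+y_j)$ is $\mathrm{Beta}(\alpha,\alpha)$ and is independent of $y_i+y_j$ and the other coordinates. The map $(Y_{s-1},U_s)\mapsto(Y_s,V_s)$ exchanges this ratio with $U_s$, so it preserves $\pi\otimes\mathrm{Beta}(\alpha,\alpha)$. Induction gives the first claim.

By \eqref{move}, $M_s(Y_{s-1}h)=Y_s\,(H_sh)$ for every vector $h$. Hence $X_t^{e_j}$ is a multiple of $Y_t\theta^j$, and the multiple is fixed by the requirement that the entries sum to $1$. The general case follows by linearity in $x$.
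\end{proof}

For a positive vector $\theta$ and $y\in\Delta_n^\circ$, put
\[
G(\theta,y)=-\sum_i\log\theta_i-n\log\ip y{1/\theta}.
\]
If $a\in\Delta_n$ is proportional to $y/\theta$, then $G(\theta,y)=\sum_i\log(a_i/y_i)$.

\begin{lemma}[Change of variables]\label{jac}
Condition on $N_t$.
\begin{enumerate}
\item[(a)] If $x\in\Delta_n^\circ$, the law of $X_t^x$ is at least $f\pi$, where
\[
f(y)=\sum_{a\in\Delta_n^\circ:\,F(a)=y}\ \prod_i(a_i/y_i)^\alpha .
\]
\item[(b)] If $\theta^1$ is positive, then $X_t^{e_1}$ has density $e^{\alpha G(\theta^1,\cdot)}$ with respect to $\pi$. Otherwise $X_t^{e_1}\notin\Delta_n^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a probability vector $a$, let $\Sigma(a)=\operatorname{diag}(a)-aa^T$. This matrix is positive semidefinite and concave in $a$, and its leading minor of order $n-1$ is $\prod_{i=1}^na_i$.

Write $a=e^u/\sum_ie^{u_i}$ with $u_n=0$. The derivative of $a$ in $u$ is $\Sigma(a)$. The derivative of $F(a)$ in $u$ is
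\[
\sum_jx_j\,\Sigma\Bigl(\frac{a\theta^j}{\ip a{\theta^j}}\Bigr),
\]
which lies between $0$ and $\Sigma(F(a))$ in the semidefinite order. In the coordinates $a_1,\dots,a_{n-1}$, the Jacobian of $F$ therefore satisfies
\[
0\le JF(a)\le\prod_{i=1}^n\frac{F_i(a)}{a_i}.
\]
In case (a), $F$ maps $\Delta_n^\circ$ smoothly into itself. With $c_n$ the normalizing constant of $\pi$, the area formula gives
\[
\pi(F^{-1}A)\ge c_n\int_{F^{-1}A}\prod_i\frac{a_i^\alpha}{F_i(a)}\,JF(a)\,da=\int_Af\,d\pi .
\]
If $x=e_1$ and $\theta^1$ is positive, the Jacobian bound is an equality, and the unique preimage of $y$ is proportional to $y/\theta^1$. If $\theta^1$ has a zero entry, so does $F(a)$.
\end{proof}

The rows of $N_t$ are not exchangeable, but they nearly are. To state this, let the symmetric group act on $\mathcal V=\R^n$ or $\mathcal V=\R^n\otimes\R^n$ by permuting coordinates, and on matrices by permuting rows. For $f\in\mathcal V$, let $\bar f$ be the average of $\tau f$ over all permutations $\tau$. We use the following result of Diaconis and Shahshahani \cite{DS}, which holds in any orthogonal representation: if $\bar f=0$ and $\tau$ is a uniform transposition, then $E\ip f{\tau f}\le(1-\frac2{n-1})\|f\|^2$.

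\begin{lemma}[Relabelling]\label{relabel}
Let $g$ be a bounded measurable $\mathcal V$-valued function with $g(\tau N)=\tau g(N)$ for all $\tau$. If $f\in\mathcal V$, $1<r\le2$ and $1/r+1/r'=1$, then
\[
\bigl|E\ip{f-\bar f}{g(N_t)}\bigr|\le\|f\|\,e^{-t/(r'n)}\bigl(E\|g(N_t)\|^r\bigr)^{1/r}.
\]
\end{lemma}

\begin{proof}
Let $\tau_s$ be the transposition $(i_s\,j_s)$, and let $P_s=(I+\tau_s)/2$, an orthogonal projection. Put $f_0=f-\bar f$, $f_s=P_sf_{s-1}$ and $g_s(N)=E\,g(H_t\cdots H_{s+1}N)$.

The matrices $H_s$ are i.i.d., and their law is invariant under relabelling, so $g_s(\tau N)=\tau g_s(N)$. Rows $i_s$ and $j_s$ of $N_s$ are equal, so $P_sg_s(N_s)=g_s(N_s)$. Therefore
\[
E\ip{f_s}{g_s(N_s)}=E\ip{f_{s-1}}{g_s(N_s)}=E\ip{f_{s-1}}{g_{s-1}(N_{s-1})}.
\]
Iterating gives $E\ip{f_0}{g(N_t)}=E\ip{f_t}{g(N_t)}$. The quoted bound gives $E\|f_t\|^2\le e^{-t/n}\|f\|^2$, and $\|f_t\|\le\|f\|$ always. Hence $E\|f_t\|^{r'}\le e^{-t/n}\|f\|^{r'}$, and H\"older's inequality completes the proof.
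\end{proof}

Here is the idea of the argument. When $\eta^1$ has small entries, $G(\theta^1,\one/n)$ is close to $-\frac12\|\eta^1\|^2$. So the density at the centre of the simplex, for a chain started at a vertex, is about $E\exp(-\frac\alpha2\|\eta^1\|^2)$. The first stage shows that this is about $1-\psi(\xi)$. The second stage shows that no pair $(x,y)$ does worse. If one of the two points has no large coordinate, we invert $F$ near that point. If both have a large coordinate, the chain can carry that mass along untouched. This is so much likelier than equilibrium predicts that we gain a large factor and pass to dimension $n-1$.

The following symbols keep their meaning throughout.
\begin{itemize}
\item[] $X_t^x$, $Y_t$, $D_t^x$: the chain from $x$, a stationary copy, and their difference.
\item[] $\theta^z$, $\eta^z$: the hidden temperatures at time $t$ and their deviations from $\one$.
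\item[] $k_t$, $m_n(t)$: the transition density and its essential infimum.
\item[] $\sigma$, $\xi$: the scale $n\rho^{t/2}$ and its multiple $\alpha\sigma/\sqrt{\alpha+1}$.
\end{itemize}

\section{First stage: the size of the discrepancy}\label{s3}

Write $D_t=D_t^x$ and
\[
a_t=\rho^{-qt}E\|D_t\|_p^p,\qquad b_t=\rho^{-qt}E\|D_t\|^p .
\]
The second moment identity below is the computation in \cite[Lemma 3.1]{Smith}. The drift bound for $\|D_t\|_p^p$ is a version of one that \cite{JM} proves for the temperatures.

\begin{lemma}[Moments]\label{mom}
The process $W_t=\rho^{-t}\|D_t\|^2$ is a martingale with mean $\|x\|^2+O(1/n)$, and $E|W_{t+1}-W_t|^q\le Ca_t/n$. Moreover, with $\kappa_t=\exp(Cn^{-q}t)$, for all $t\ge0$,
\[
b_t\le C\kappa_t,\qquad a_t\le C\bigl(e^{-ct/n}+n^{-1/4}\bigr)\kappa_t .
\]
\end{lemma}

\begin{proof}
Write $D=D_t$, $Z=\|D\|^2$ and $Z'=\|D_{t+1}\|^2$. If the next pair is $(i,j)$, then
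\[
Z'-Z=2D_iD_j-2U(1-U)(D_i+D_j)^2 .
\]
Since $\sum_{i\ne j}D_iD_j=-Z$, averaging gives $E[Z'\mid D]=\rho Z$. The same formula gives $E[|Z'-Z|^q\mid D]\le C\|D\|_p^p/n$. Together with $E\|x-Y_0\|^2=\|x\|^2+O(1/n)$, this proves the claims about $W_t$.

Let $u^{\langle r\rangle}=\operatorname{sgn}(u)|u|^r$. For real $u,v$,
\begin{align}
|u+v|^q&\le|u|^q+qu^{\langle q-1\rangle}v+C|v|^q,\label{eq-q}\\
|u+v|^p&\le|u|^p+|v|^p+p\bigl(u^{\langle p-1\rangle}v+v^{\langle p-1\rangle}u\bigr)+C|uv|^q.\label{eq-p}
\end{align}
The first inequality holds because $u^{\langle q-1\rangle}$ is H\"older continuous of order $q-1$. The second follows by Taylor expansion around whichever of $u,v$ is larger in absolute value. Applying \eqref{eq-q} to $W_t$ and its increment gives
\[
b_{t+1}\le b_t+Ca_t/n .
\]

Next let $\lambda_r=1-2EU^r$. We apply \eqref{eq-p} to $D_i+D_j$ and average over the pair, using
\[
\sum_{i\ne j}D_i^{\langle p-1\rangle}D_j=-\|D\|_p^p\le0,
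\qquad\Bigl(\sum_i|D_i|^q\Bigr)^2\le n^{2-q}\|D\|^p .
\]
The result is
\[
E\bigl[\|D_{t+1}\|_p^p\mid D\bigr]\le(1-2\lambda_p/n)\|D\|_p^p+Cn^{-q}\|D\|^p .
\]
The function $\lambda_r$ is strictly concave, with $\lambda_2=\lambda$ and $\lambda_3=3\lambda/2$. So $\lambda_p>q\lambda$. As $\rho^q=1-2q\lambda/n+O(n^{-2})$, we obtain
\[
a_{t+1}\le(1-c/n)a_t+Cn^{-q}b_t .
\]
For a large constant $C'$, the two recursions show that $b_t+C'a_t$ grows by a factor of at most $1+Cn^{-q}$ per step. This bounds $b_t$. Substituting into the last recursion then bounds $a_t$.
\end{proof}

For $u\ge0$ and $x\in\Delta_n$, define
\[
\Phi(u,x)=e^{-u}\prod_i(1+ux_i).
\]
Expanding the product shows that
\begin{equation}\label{phimin}
1\ge\Phi(u,x)\ge\Phi(u,e_1)=1-\psi(u).
\end{equation}
The function $(1+u)e^{-u}$ is known in kinetic theory as the Bobylev--Krook--Wu mode, and as an exact self-similar solution of the inelastic Maxwell model \cite{BMP,EB}. The same algebra gives us an approximate martingale.

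\begin{lemma}[Limit law]\label{limit}
Uniformly in $x\in\Delta_n$, in $n\log n\le t\le n\log^2n$ and in $u_0$ in a bounded subset of $[0,\infty)$,
\[
E\exp\bigl(-\tfrac12u_0^2W_t\bigr)=\Phi(u_0,x)+o(1).
\]
\end{lemma}

\begin{proof}
Let $s=\lfloor n\log\log n\rfloor$. Applying \eqref{eq-q} to the martingale $(W_r-W_s)_{r\ge s}$ gives
\[
E|W_t-W_s|^q\le\frac Cn\sum_{r=s}^{t-1}a_r\le C\bigl(e^{-cs/n}+n^{-1/4}\log^2n\bigr)=o(1).
\]
It therefore suffices to treat $W_s$. For $r\le s$ put $u_r=u_0\rho^{-r/2}$, so that $u_r\le C\log n$. Write $X=X_r^x$, $X'=X_{r+1}^x$ and $u=u_{r+1}$, and let
\[
Q(u)=\sum_i\frac{u^2X_i^2}{1+uX_i}\le u .
\]
Given $X$ and the pair, $X_i'X_j'$ has mean $\frac\lambda2(X_i+X_j)^2$. Hence
\begin{align*}
\frac{E[\Phi(u,X')\mid X]}{\Phi(u,X)}
&=1+\frac{u^2}{n(n-1)}\sum_{i\ne j}\frac{\lambda X_i^2-(1-\lambda)X_iX_j}{(1+uX_i)(1+uX_j)}\\
&=1+\frac\lambda nQ(u)+O(u^2/n^2),
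\end{align*}
where we used $\sum_{j\ne i}(1+uX_j)^{-1}=n-1+O(u)$.

On the other hand, the derivative of $\log\Phi(u,X)$ in $\log u$ is $-Q(u)$, and the derivative of $Q$ in $\log u$ lies in $[0,2u]$. Since $\log(u/u_r)=\lambda/n+O(n^{-2})$,
\[
\frac{\Phi(u_r,X)}{\Phi(u,X)}=1+\frac\lambda nQ(u)+O\bigl((u+u^2)/n^2\bigr).
\]
So $E\Phi(u_r,X_r^x)$ changes by $O(n^{-2}\log^2n)$ at each step, and
\[
E\Phi(u_s,X_s^x)=\Phi(u_0,x)+o(1).
\]

Finally, $|\log(1+v)-v+v^2/2|\le v^p$ for $v\ge0$, so
\[
\log\Phi(u_s,X_s^x)=-\tfrac12\|u_sX_s^x\|^2+O\bigl(\|u_sX_s^x\|_p^p\bigr).
\]
Here $X_s^x=D_s+Y_s$. We have $E\|u_sY_s\|^2=o(1)$ and $E\|u_sD_s\|_p^p=u_0^pa_s=o(1)$, while $\|u_sD_s\|^2=u_0^2W_s$ is tight. Thus $\log\Phi(u_s,X_s^x)+\frac12u_0^2W_s\to0$ in probability, and the lemma follows.
\end{proof}

We now transfer these facts from $D_t^x$ to $\eta^x$.

\begin{lemma}[Temperature estimates]\label{temp}
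There is $\gamma\in(0,\frac1{20}]$ such that, for all late $t$ and all $x\in\Delta_n$,
\begin{gather}
E\|\eta^x\|^p\le C\sigma^p\kappa_t\le C\sigma^{9/4},\qquad
E\|\eta^x\|_p^p\le Cn^{-5\gamma}\sigma^{9/4},\label{T1}\\
E\|\eta^x\|^2=\Bigl(\frac\alpha{\alpha+1}\|x\|^2+o(1)\Bigr)\sigma^2,\label{T2}\\
E\exp\bigl(-\tfrac\alpha2\|\eta^x\|^2\bigr)=\Phi(\xi,x)+o(\sigma^2).\label{T3}
\end{gather}
\end{lemma}

\begin{proof}
Write $Y=Y_t$. Its coordinates satisfy
\[
EY_1^2=\frac{\alpha+1}{n(n\alpha+1)},\qquad
E(Y_1^2-Y_1Y_2)=\frac1{n(n\alpha+1)},\qquad E\|Y\|^4\le\frac C{n^2}.
\]
First take $x=e_j$, and write $\eta=\eta^j$, $X=X_t^x$, $D=D_t^x$ and $\ell=\ip Y\eta$. By Lemma~\ref{hidden},
\begin{equation}\label{DY}
(1+\ell)D=Y\eta-\ell Y,\qquad\text{or equivalently}\qquad D-Y\eta=-\ell X .
\end{equation}
Since $Y$ is independent of $\eta$, which has sum zero and norm at most $n$,
\[
E[(1+\ell)D\mid\eta]=\frac{\alpha}{n\alpha+1}\,\eta,\qquad
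E[\ell^2\mid\eta]=\frac{\|\eta\|^2}{n(n\alpha+1)}\le\frac1\alpha .
\]
By Cauchy--Schwarz, $|\eta|\le Cn\,E[|D|^2\mid\eta]^{1/2}$ for every norm $|\cdot|$. Jensen's inequality now gives
\[
E\|\eta\|^2\le C\sigma^2,\qquad E\|\eta\|^p\le C\sigma^pb_t,\qquad E\|\eta\|_p^p\le C\sigma^pa_t .
\]
For large $n$, the quantity $\sigma^{1/4}\kappa_t$ decreases in $t$, and it is bounded at the first late time. So Lemma~\ref{mom} and $t\ge n\log n$ give \eqref{T1} for vertices. Convexity gives it for all $x$.

Still with $x=e_j$, we have $\|X\|\le1$ always, and $X\le3Y$ when $\|\eta\|_p\le\frac12$. Also
\[
E[\ell^2\|Y\|^2\mid\eta]=\|\eta\|^2E\bigl[(Y_1^2-Y_1Y_2)\|Y\|^2\bigr]\le C\|\eta\|^2/n^3 .
\]
By \eqref{DY}, \eqref{T1} and H\"older's inequality,
\[
n^2E\|D-Y\eta\|^2\le CE\bigl[\|\eta\|^2(n^{-1}+\|\eta\|_p^{1/2})\bigr]
\le C\sigma^2/n+Cn^{-\gamma}\sigma^{9/4}.
\]
Both $D_t^x$ and $\eta^x$ are convex combinations of their values at the vertices. Hence for all $x$,
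\begin{equation}\label{close}
E\|nD_t^x-nY\eta^x\|^2=o(\sigma^2).
\end{equation}
Now $E\|nD_t^x\|^2=(\|x\|^2+O(1/n))\sigma^2$ and $E\|nY\eta^x\|^2=n^2EY_1^2\cdot E\|\eta^x\|^2$. This proves \eqref{T2}.

To prove \eqref{T3}, take any sequence of pairs $(x,t)$ and pass to a subsequence along which $\sigma$ converges. Suppose first that $\sigma\to0$. Then \eqref{T1}, \eqref{T2} and $|e^{-v}-1+v|\le v^q$ show that the left side of \eqref{T3} is $1-\frac12\xi^2\|x\|^2+o(\sigma^2)$. The right side has the same expansion.

Otherwise $t=O(n\log n)$. Represent $nY_i$ as $g_i/\bar g$, where the $g_i$ are i.i.d.\ gamma variables of shape $\alpha$ and mean $1$, independent of $\eta^x$, and $\bar g$ is their average. Given $\eta^x$, the variable $\|g\eta^x\|^2$ has mean $\frac{\alpha+1}\alpha\|\eta^x\|^2$ and variance at most $C\|\eta^x\|_p^4$. This variance tends to $0$ in probability, $\|\eta^x\|$ is tight, and $\bar g\to1$. Together with \eqref{close}, this shows that
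\[
\frac\alpha2\|\eta^x\|^2-\frac{\alpha^2}{2(\alpha+1)}\|nD_t^x\|^2\longrightarrow0
\]
in probability. The second term is $\frac12\xi^2W_t$, so Lemma~\ref{limit} applies.
\end{proof}

\section{Second stage: from the discrepancy to the density}\label{s4}

The aim of this section is the upper bound in Theorem~\ref{main}.

\begin{lemma}[Upper bound at late times]\label{upper}
Uniformly over late $t$, we have $s_n(t)\le(1+o(1))\psi(\xi)$.
\end{lemma}

We begin by finding a preimage to use in Lemma~\ref{jac}. Fix $x,y\in\Delta_n^\circ$, and put $\zeta=\eta^x$, $w=ny$ and $L=\|w\|_\infty$. Note that $L\ge1$ and $\|y\|^2\le L/n$. Define
\[
R=\Bigl(\sum_jx_j\|\eta^j\|_p^p\Bigr)^{1/p},\qquad
S=\Bigl(\sum_jx_j\|\eta^j\|^p\Bigr)^{1/p},\qquad
\Lambda=\Bigl(\sum_jx_j\ip y{\eta^j}^2\Bigr)^{1/2},
\]
and let $\G$ be the event that $R\le\frac16$ and $\max_j\|\eta^j\|\le\frac16\sqrt{n/L}$.

\begin{lemma}[Inverting $F$]\label{invert}
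There is an absolute constant $C_0$ such that, on $\G$, some $a\in\Delta_n^\circ$ satisfies $F(a)=y$ and
\[
\sum_i\log\frac{a_i}{y_i}\ge-\tfrac12\|\zeta\|^2+\Gamma,
\qquad\text{where}\quad
\Gamma=\ip{w-\one}{\zeta-\zeta^2}-C_0\bigl(n\Lambda^2+LR^{1/2}S^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathcal C=\{z\in\Delta_n:z\le2x\}$. For $z\in\mathcal C$ we have $\|\eta^z\|_p\le2R\le\frac13$. Let $a\in\Delta_n$ be proportional to $y/\theta^z$, and put $\beta_j=\ip a{\eta^j}$. Then
\[
|a_i-y_i|\le6Ry_i\le y_i,\qquad |\beta_j|\le2\|y\|\,\|\eta^j\|\le\tfrac13 .
\]
The probability vector with entries proportional to $x_j/(1+\beta_j)$ therefore lies in $\mathcal C$, and it depends continuously on $z$. By Brouwer's theorem it equals $z$ for some $z\in\mathcal C$. Fix this $z$. The vector $F(a)=a\sum_jx_j\theta^j/(1+\beta_j)$ is proportional to $a\theta^z$, and hence to $y$. So $F(a)=y$.

Using $\log v\le v-1$ and then Taylor's theorem,
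\begin{align}
\sum_i\log\frac{a_i}{y_i}=G(\theta^z,y)
&\ge-\sum_i\log\theta_i^z+\ip w{\one-1/\theta^z}\notag\\
&\ge\tfrac12\|\eta^z\|^2+\ip w{\eta^z-(\eta^z)^2}-CLR^p.\label{taylor}
\end{align}

It remains to replace $z$ by $x$. Let $\beta=(\sum_jx_j\beta_j^2)^{1/2}$. The fixed point equation gives $|z_j-x_j|\le Cx_j(|\beta_j|+\beta)$. By Cauchy--Schwarz,
\[
|\ip w{\eta^z-\zeta}|\le Cn\beta\Lambda,\qquad \|\eta^z-\zeta\|\le C\beta S .
\]
Since $\|\eta^z\|,\|\zeta\|\le2S$, replacing $\eta^z$ by $\zeta$ in \eqref{taylor} costs at most $C(n\beta\Lambda+L\beta S^2)$.

We have $\beta\le R$, because $|\beta_j|\le\|\eta^j\|_p$. The bound on $a-y$ also gives $\beta\le\Lambda+6RS\sqrt{L/n}$, so $n\beta\Lambda\le C(n\Lambda^2+LR^2S^2)$. As $R\le\min(1,S)$, all the errors are at most $C(n\Lambda^2+LR^{1/2}S^2)$. Finally, $\zeta$ has sum zero, so
\[
\tfrac12\|\zeta\|^2+\ip w{\zeta-\zeta^2}=-\tfrac12\|\zeta\|^2+\ip{w-\one}{\zeta-\zeta^2}.\qedhere
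\]
\end{proof}

Put $\delta=\gamma/3$.

\begin{lemma}[Density bounds]\label{spread}
Let $t$ be late. The bound
\[
k_t(x,y)\ge1-\psi(\xi)-o(\sigma^2)
\]
holds for a.e.\ $(x,y)$ with $\min(\|x\|_\infty,\|y\|_\infty)\le n^{\delta-1}$. If $t\ge n\log^2n$, it holds for a.e.\ $(x,y)$.
\end{lemma}

\begin{proof}
Let $T=1_\G\exp(-\frac\alpha2\|\zeta\|^2)$. By Lemmas~\ref{jac} and~\ref{invert}, $k_t(x,y)\ge E[Te^{\alpha\Gamma}]$ a.e. Since $e^u\ge1+u+\frac13\min(u^2,1)$ for all real $u$,
\begin{equation}\label{three}
k_t(x,y)\ge ET+\alpha E[T\Gamma]+J,\qquad
J=\tfrac13E\bigl[T\min(\alpha^2\Gamma^2,1)\bigr]\ge0 .
\end{equation}
We estimate the terms in turn.

By \eqref{T1}, Markov's inequality and a union bound over $j$,
\[
P(\G^c)\le C\bigl(n^{-5\gamma}+n(L/n)^{5/4}\bigr)\sigma^{9/4}\le CL^2n^{-\gamma}\sigma^{9/4}.
\]
By \eqref{T3} and \eqref{phimin}, $ET\ge1-\psi(\xi)-o(\sigma^2)-P(\G^c)$. H\"older's inequality and \eqref{T1} give $E[LR^{1/2}S^2]\le CLn^{-\gamma}\sigma^{9/4}$.

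Permuting the rows of $N_t$ does not change $T$. We may therefore apply Lemma~\ref{relabel} with $f=w$, $g=T(\zeta-\zeta^2)$ and $r=2$. Since $\|w\|\le n$ and $\|g\|\le2\|\zeta\|$,
\[
\bigl|E\bigl[T\ip{w-\one}{\zeta-\zeta^2}\bigr]\bigr|\le Cne^{-t/(2n)}\sigma=o(\sigma^2).
\]
The last step uses $2\lambda<1$ and $t\ge n\log n$.

Next let $v=y-\one/n$, and let $z\in\Delta_n$ be deterministic. The average of $\ip{\tau v}{\eta^z}^2$ over all permutations $\tau$ is $\|v\|^2\|\eta^z\|^2/(n-1)$. Apply Lemma~\ref{relabel} with $f=v\otimes v$, $g=\eta^z\otimes\eta^z$ and $r=q$, so that $r'=5$. By \eqref{T1} and $\kappa_te^{-t/(5n)}\le e^{-t/(6n)}$,
\begin{equation}\label{quad}
E\ip y{\eta^z}^2=\frac{\|v\|^2}{n-1}E\|\eta^z\|^2+O\bigl(\|v\|^2e^{-t/(6n)}\sigma^2\bigr).
\end{equation}
Taking $z=e_j$ and using $\|v\|\le\|y\|$ bounds $E\Lambda^2$. Substituting all of this into \eqref{three},
\begin{equation}\label{master}
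k_t(x,y)\ge1-\psi(\xi)-o(\sigma^2)-CL^2n^{-\gamma}\sigma^{9/4}
-C\|y\|^2\bigl(1+ne^{-t/(6n)}\bigr)\sigma^2+J .
\end{equation}
If $L\le n^\delta$, then $\|y\|^2\le n^{\delta-1}$ and both explicit error terms are $o(\sigma^2)$. Since $k_t$ is symmetric, this proves the first claim.

Now let $t\ge n\log^2n$. Then $\sigma$ and $e^{-t/(6n)}$ decay faster than any power of $n$, so \eqref{master} becomes
\[
k_t(x,y)\ge1-\psi(\xi)-o(\sigma^2)-C\|y\|^2\sigma^2+J .
\]
By symmetry we may assume $\|y\|\le\|x\|$. Fix $\varepsilon>0$. If $\|y\|\le\varepsilon$, the remaining loss is at most $C\varepsilon^2\sigma^2$. Suppose instead that $\|y\|>\varepsilon$. We show that $J$ outweighs the loss.

Let $M=\max_j\|\eta^j\|$, so that $EM^p\le Cn\sigma^{9/4}$. On the event $\{M\le n^{-2}\}$, which is contained in $\G$, we have
\[
T\ge\tfrac12,\qquad \Gamma=n\ip y\zeta+O(nM^2),\qquad |\Gamma|\le CnM\le C/n .
\]
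Off this event, $\ip y\zeta^2\le M^2\le nM^p$. Consequently
\[
J\ge cn^2E\ip y\zeta^2-Cn^4\sigma^{9/4}.
\]
By \eqref{quad} and \eqref{T2}, this is at least $c\varepsilon^4n\sigma^2$ for large $n$, which exceeds $C\|y\|^2\sigma^2$. As $\varepsilon$ is arbitrary, the second claim follows.
\end{proof}

The remaining case is that of two points which both have a large coordinate.

\begin{lemma}[Freezing a coordinate]\label{freeze}
Let $n\ge3$, $t\ge2$ and $1\le L\le n$. For a.e.\ $(x,y)$ with $\|x\|_\infty,\|y\|_\infty\ge L/n$,
\begin{equation}\label{gain}
k_t(x,y)\ge n^{-C}e^{cL}(1-2/n)^{t-2}\,m_{n-1}(t-2).
\end{equation}
Moreover $m_n(t)\ge e^{-Cn\log n}$ for all $t\ge2n$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the kernel that keeps the $n$th coordinate and resamples the others from their conditional law under $\pi$. It is an orthogonal projection in $L^2(\pi)$. A step avoids coordinate $n$ with probability $1-2/n$, and such steps run a rescaled copy of the sampler in dimension $n-1$. Hence, as kernels,
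\begin{equation}\label{KPK}
K^t\ge(1-2/n)^{t-2}\,m_{n-1}(t-2)\,K\Pi K .
\end{equation}

Let $I=[L/(4n),L/(2n)]$, and suppose that $\|x\|_\infty\ge L/n$. With probability at least $n^{-2}$, the first pair contains both $n$ and the index of a largest coordinate of $x$. The total $r$ of this pair lies in $[L/n,1]$, and the new $n$th coordinate has the law of $rU$. For $u\in I$ we have $u/r\in[1/(4n),1/2]$. So under $K(x,\cdot)$, the law of the $n$th coordinate dominates $n^{-C}$ times Lebesgue measure on $I$.

Under $\pi$, the $n$th coordinate has the $\mathrm{Beta}(\alpha,(n-1)\alpha)$ density $\nu$, and $\nu\le n^Ce^{-cL}$ on $I$. Let $f\ge0$ be bounded and supported in $\{\|x\|_\infty\ge L/n\}$. By reversibility, the $n$th marginal of $(f\pi)K$ has Lebesgue density $\nu\cdot\Pi Kf$. Thus $\Pi Kf\ge n^{-C}\pi(f)/\nu$ when the $n$th coordinate lies in $I$. For two such functions $f$ and $g$,
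\[
\ip f{K\Pi Kg}_\pi=\ip{\Pi Kf}{\Pi Kg}_\pi
\ge n^{-C}\pi(f)\pi(g)\int_I\frac{du}{\nu(u)}\ge n^{-C}e^{cL}\pi(f)\pi(g).
\]
This is an inequality between measures on rectangles, so it extends to all measurable subsets of the product. With \eqref{KPK} it proves \eqref{gain}.

When $L=1$ the condition on $(x,y)$ always holds. So Lemma~\ref{dens} gives $m_n(2n)\ge n^{-C}m_{n-1}(2n-2)$. Since $m_2(4)=1$ and $m_n$ is nondecreasing, the last claim follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{upper}]
For $t\ge n\log^2n$, the claim follows from Lemmas~\ref{dens} and~\ref{spread} and $\psi(\xi)\ge c\sigma^2$. Let $t<n\log^2n$ be late. Fix $\varepsilon>0$ and put
\[
\mu=1-(1+\varepsilon)\psi(\xi_{n,t}),\qquad t_d=t-2(n-d)\quad(n/2\le d\le n).
\]
Since $t\ge2n$, we have $t_d/d\ge t/n$. Both $1-\rho_d$ and $d(1-\rho_d)$ decrease in $d$, and hence so does $-d\log\rho_d$. It follows that $\xi_{d,t_d}\le\xi_{n,t}$. In particular, $t_d$ is late in dimension $d$.

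In dimension $d$, apply Lemma~\ref{spread} to the pairs in which one point has supremum norm at most $d^{\delta-1}$. Apply Lemma~\ref{freeze} with $L=d^\delta$ to all other pairs. Since $(1-2/d)^{t_d}\ge e^{-C\log^2n}$, we find for large $n$ that
\[
m_d(t_d)\ge\min\bigl\{\mu,\ \exp(n^{\delta/2})\,m_{d-1}(t_{d-1})\bigr\}
\qquad(\lceil n/2\rceil<d\le n).
\]

Suppose that $m_n(t)<\mu$. By downward induction on $d$, we then have
\[
m_{d-1}(t_{d-1})\le\exp(-n^{\delta/2})\,m_d(t_d)<\mu
\]
throughout this range. At $d=\lceil n/2\rceil$ this gives $m_d(t_d)\le\exp(-\lfloor n/2\rfloor n^{\delta/2})$. But $t_d\ge2d$, so Lemma~\ref{freeze} gives $m_d(t_d)\ge e^{-Cn\log n}$. This is a contradiction for large $n$. Hence $m_n(t)\ge\mu$.
\end{proof}

\section{Lower bound}\label{s5}

We start the chain at a vertex and test it on a small set around the centre of the simplex.

\begin{lemma}[Lower bound at late times]\label{lower}
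Uniformly over late $t$, we have $s_n(e_1,t)\ge(1-o(1))\psi(\xi)$.
\end{lemma}

\begin{proof}
Write $\theta=\theta^1$ and $\eta=\eta^1$. Let $G_0=G(\theta,\one/n)$ if $\theta$ is positive, and let $G_0=-\infty$ otherwise. For $0<\varepsilon<1$, let
\[
A_\varepsilon=\{y\in\Delta_n:y_i\ge(1-\varepsilon)/n\text{ for all }i\}.
\]
For positive $\theta$ and $y\in A_\varepsilon$, we have $G(\theta,y)\le G_0-n\log(1-\varepsilon)$. By Lemma~\ref{jac}(b),
\[
K^t(e_1,A_\varepsilon)\le(1-\varepsilon)^{-\alpha n}\,\pi(A_\varepsilon)\,Ee^{\alpha G_0}.
\]
Letting $\varepsilon\downarrow0$ with $n$ fixed gives $1-s_n(e_1,t)\le Ee^{\alpha G_0}$.

By Jensen's inequality, $G_0\le0$. Suppose that $\|\eta\|_p\le\frac12$. Since $\eta$ has sum zero,
\[
G_0=-\sum_i\log(1+\eta_i)-n\log(1+h/n),\qquad h=\sum_i\frac{\eta_i^2}{1+\eta_i}.
\]
Here $h=\|\eta\|^2+O(\|\eta\|_p^p)$ and $h^2/n\le4\|\eta\|_4^4\le4\|\eta\|_p^p$. Therefore
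\[
G_0=-\tfrac12\|\eta\|^2+O(\|\eta\|_p^p).
\]
It follows that $e^{\alpha G_0}\le e^{-\alpha\|\eta\|^2/2}+C\|\eta\|_p^p$. This inequality also holds when $\|\eta\|_p>\frac12$, because $G_0\le0$. By \eqref{T1} and \eqref{T3},
\[
Ee^{\alpha G_0}\le\Phi(\xi,e_1)+o(\sigma^2)=1-\psi(\xi)+o(\sigma^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $s_n(e_1,t)\le s_n(t)$, Lemmas~\ref{upper} and~\ref{lower} show that both quantities are $(1+o(1))\psi(\xi_{n,t})$, uniformly over late times.

At the first late time, $\sigma=B+o(1)$. By monotonicity, at all earlier times $s_n(e_1,t)$, $s_n(t)$ and $\psi(\xi_{n,t})$ lie between $\psi(\alpha B/\sqrt{\alpha+1})-o(1)$ and $1$. Letting $B\to\infty$ proves the uniform statement. The profile follows from $\frac12\log\rho=-\lambda/n+O(n^{-2})$ and $1/\lambda=2+1/\alpha$.
\end{proof}

\section{A closely related walk}\label{s6}

Kac's walk on the unit sphere of $\R^n$ chooses a uniform pair of coordinates and rotates their plane by a uniform angle. Its stationary law is uniform. Let $s_n^{\mathrm{Kac}}(t)$ be its worst-case separation distance.

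\begin{corollary}[Kac's walk]\label{kac}
Uniformly in $t\ge0$,
\[
s_n^{\mathrm{Kac}}(t)=(1+o(1))\,\psi\Bigl(\frac n{\sqrt6}\Bigl(1-\frac{n+2}{2n(n-1)}\Bigr)^{t/2}\Bigr),
\]
and the same holds for the separation from a coordinate vector. In particular, $s_n^{\mathrm{Kac}}(t)\to\psi(e^{-c}/\sqrt6)$ when $t=4n(\log n+c)+o(n)$.
\end{corollary}

\begin{proof}
The squared coordinates of the walk follow \eqref{move} with $\alpha=\frac12$. A uniform point of the sphere is obtained from a sample of $\pi$ by taking square roots and attaching independent fair signs. We show that the separation from a point $z$ equals $s_n(x,t)$, where $x=z^2$. The corollary then follows from Theorem~\ref{main}.

Passing to squares cannot increase separation, which gives one inequality. For the other, condition on the chosen pairs and on the trajectory of the squares. The signs of the coordinates that have been updated are then independent and fair. If some coordinate has not been updated, the vector of squares lies in the $\pi$-null set
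\[
\mathcal N=\{y:y_i=x_i\text{ for some }i\}.
\]
So the law of the walk dominates the measure obtained by attaching fair signs to the restriction of $K^t(x,\cdot)$ to $\mathcal N^c$. This restriction dominates $(1-s_n(x,t))\pi$.
\end{proof}

In particular, the worst-case total variation mixing time of Kac's walk is at most $4n\log n+O(n)$, compared with $200n\log n$ in \cite{PS}. From a coordinate vector, the total variation cutoff is at approximately $3.8916\,n\log n$ \cite{JM}. From that same point, Corollary~\ref{kac} places the separation cutoff strictly later. The ratio of the two times is about $1.028$, whereas it is $2$ for the adjacent walk \cite{CLL}.

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis, Strong uniform times and finite random walks, \emph{Adv. in Appl. Math.} 8 (1987), 69--97.

\bibitem{AF} D. Aldous and J. A. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph.

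\bibitem{BMP} A. Baldassarri, U. Marini Bettolo Marconi and A. Puglisi, Influence of correlations on the velocity statistics of scalar granular gases, \emph{Europhys. Lett.} 58 (2002), 14--20.

\bibitem{Caputo} P. Caputo, On the spectral gap of the Kac walk and other binary collision processes, \emph{ALEA} 4 (2008), 205--222.

\bibitem{CLL} P. Caputo, C. Labb\'e and H. Lacoin, Mixing time of the adjacent walk on the simplex, \emph{Ann. Probab.} 48 (2020), 2449--2493.

\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau, A universal cutoff phenomenon for mean-field exchange models, arXiv:2506.12816.

\bibitem{CCL} E. A. Carlen, M. C. Carvalho and M. Loss, Determination of the spectral gap for Kac's master equation and related stochastic evolution, \emph{Acta Math.} 191 (2003), 1--54.

\bibitem{Chen} Q. Chen, J. Liu, M. Qin, L. J. Schulman, F. Song, P. Yao and M. Zhao, A tale of two walks: from Kac to KMP and back, arXiv:2609.38044.

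\bibitem{DFG} A. De Masi, P. A. Ferrari and D. Gabrielli, Hidden temperature in the KMP model, arXiv:2310.01672.

\bibitem{DS} P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.

\bibitem{EB} M. H. Ernst and R. Brito, Scaling solutions of inelastic Boltzmann equations with over-populated high energy tails, arXiv:cond-mat/0112417.

\bibitem{JM} V. Jain and C. Mizgerd, Total variation cutoff for Kac's walk on the sphere, arXiv:2607.13401.

\bibitem{PS} N. S. Pillai and A. Smith, Kac's walk on $n$-sphere mixes in $n\log n$ steps, \emph{Ann. Appl. Probab.} 27 (2017), 631--650.

\bibitem{Smith} A. Smith, A Gibbs sampler on the $n$-simplex, \emph{Ann. Appl. Probab.} 24 (2014), 114--130.

\end{thebibliography}

\end{document}
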